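\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\bfd{\mathbf{d}}
\newcommand\cala{\mathcal{A}}
\newcommand\calb{\mathcal{B}}
\newcommand\calc{\mathcal{C}}
\newcommand\calf{\mathcal{F}}
\newcommand\calh{\mathcal{H}}
\newcommand\sm{\setminus}
\newcommand\spn[1]{\langle #1\rangle}
\DeclareMathOperator\cone{cone}

\begin{document}

\title{Unimodular transitive log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A log-linear model is transitive if its symmetries can move any cell to any other, as is the case for every hierarchical model. We classify the unimodular transitive models, or equivalently the regular matroids with a transitive automorphism group. For models invariant under translation on a finite abelian group we obtain an explicit list. In particular, we determine which sets of interaction terms, hierarchical or not, define a unimodular model for contingency tables of any given size.
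\end{abstract}
\maketitle

\section{Introduction}

A \emph{log-linear model} on a finite set $E$ of cells is specified by an integer matrix $A$ with columns indexed by $E$. Up to normalization, it consists of the distributions whose logarithms lie in the row space of $A$. Many standard models treat all cells alike, in the sense that the symmetries of $\ker A$ act transitively on $E$. We call such models \emph{transitive}. They include the hierarchical models, their non-hierarchical analogues, the Birkhoff model for ranked data, and the models given by cut polytopes.

Our concern is to decide when $A$ is unimodular. In that case the integer programs over the fibers of $A$ reduce to linear programs. The circuits of $A$ then form a Graver basis, and so they supply the moves needed for exact conditional tests \cite{DS}.

Bernstein and Sullivant \cite{BS} classified the unimodular binary hierarchical models, and Bernstein and O'Neill \cite{BO} extended this to arbitrary numbers of levels. Both proofs depend on the underlying simplicial complex and on computer calculations. Seymour's decomposition of regular matroids \cite{Sey} is set aside in \cite{BS}, partly because hierarchical models are not closed under matroid sums and minors. A second transitive family, formed by the $n$th roots of unity in a cyclotomic field, is unimodular exactly when $n$ has at most two odd prime factors; see Bolker \cite{Bol}, Martin and Reiner \cite{MR}, and Beck and Ho\c{s}ten \cite{BH}. More recently, Fu, Ma and Wang \cite{FMW} studied tensor products of represented binary matroids and showed that the product of a triangle with a series-parallel network is regular.

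This paper has three main results. First, we classify all unimodular transitive models (Theorem~\ref{t:main}). They are built by explicit operations from edge-transitive graphs, flag-transitive $3$-uniform hypergraphs and the matroid $R_{10}$, and every such construction gives an example. Second, we list the sets of characters of a finite abelian group that give a regular matroid (Theorem~\ref{t:abelian}). Third, we list the unimodular models for contingency tables with an arbitrary set of interaction terms and arbitrary numbers of levels (Theorem~\ref{t:tables}). This removes the hypothesis of hierarchy from the constructive classification in \cite{BO}, which we recover without computer calculations (Corollary~\ref{c:hier}). The proofs combine Seymour's theorem with the method of atoms from the theory of transitive graphs \cite{Wat}. We do not address the classification of normal models.

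\section{Background}

An integer matrix is \emph{unimodular} if its circuits have entries in $\{0,\pm1\}$, or equivalently if it has the same kernel as a totally unimodular matrix. Further equivalent conditions are given in \cite{BS}. Two matrices are \emph{equivalent} if a signed permutation of the coordinates carries the kernel of one to the kernel of the other. A matrix is \emph{transitive} if its self-equivalences act transitively on its columns. A matroid is \emph{transitive} if its automorphisms act transitively on its elements.

\begin{example}\label{e:tables}
Fix $\bfd\in\ZZ_{\ge2}^n$ and let $E=[d_1]\times\dots\times[d_n]$. For $F\subseteq[n]$, let $W_F\subseteq\QQ^E$ consist of the functions that depend only on the coordinates in $F$ and sum to zero along each of them. For any family $\calf$ of subsets of $[n]$, let $\cala_{\calf,\bfd}$ be an integer matrix with row space $\bigoplus_{F\in\calf}W_F$. This space is preserved when the levels of a variable are permuted, so $\cala_{\calf,\bfd}$ is transitive. When $\calf$ is a simplicial complex, it defines the hierarchical model studied in \cite{BO}.
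\end{example}

Given a group action, a nonempty set is a \emph{block} if each of its images is equal to it or disjoint from it. The stabilizer of a block contained in an orbit is transitive on that block.

We follow \cite{Ox} for matroid terminology, and write $M(A)$ for the column matroid of $A$. For a matroid $M$ on $E$, with rank function $r$ and dual rank function $r^*$, put
\[
\lambda(Z)=r(Z)+r(E\sm Z)-r(E)=r(Z)+r^*(Z)-|Z|.
\]
This function is the same for $M$ and $M^*$, and it satisfies
\begin{equation}\label{eq:sub}
\begin{aligned}
\lambda(Z\cap Z')+\lambda(Z\cup Z')&\le\lambda(Z)+\lambda(Z'),\\
\lambda(Z\sm Z')+\lambda(Z'\sm Z)&\le\lambda(Z)+\lambda(Z').
\end{aligned}
\end{equation}
The matroid is \emph{$3$-connected} if $\lambda(Z)\ge\min\{2,|Z|,|E\sm Z|\}$ for all $Z$. In that case, a three-element set with $\lambda=2$ is a circuit (a \emph{triangle}) or a cocircuit (a \emph{triad}). In a connected graph, an edge set that shares at most three vertices with its complement has $\lambda\le2$.

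We use the following classical facts; see \cite{Ox}.
\begin{itemize}
\item A matroid is binary if and only if it has no $U_{2,4}$ minor. A binary matroid representable in characteristic zero is regular (Tutte).
\item Two representations of a binary matroid over one field differ by row operations and column scalings (Brylawski and Lucas).
\item If $H$ is a simple $3$-connected graph, each automorphism of $M(H)$ comes from a unique automorphism of $H$ (Whitney).
\item A $3$-connected binary matroid in which each element lies in both a triangle and a triad is the cycle matroid of a wheel (Tutte's wheels and whirls theorem).
\item The regular matroid $R_{10}$ is represented by the nine vectors $x_i+y_j$ and the vector $\sum x_i+\sum y_j$, where $x_i,y_j$ ($i,j\in\ZZ_3$) are independent. It is self-dual and has no triangles. Its automorphism group is $S_6$, acting doubly transitively.
\end{itemize}

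We regard a binary matroid as a family of vectors over $\FF_2$, on whose span its automorphisms act linearly. The space $L(Z)=\spn{Z}\cap\spn{E\sm Z}$ has dimension $\lambda(Z)$. Let $M_Z$ be the matroid formed by $Z$ together with one new element for each nonzero vector of $L(Z)$. By the modular law, $\lambda_{M_Z}$ and $\lambda_M$ agree on subsets of $Z$. Call a matroid \emph{basic} if it is graphic, cographic or isomorphic to $R_{10}$.

\begin{thm}[Seymour \cite{Sey}]\label{t:seymour}
Let $M$ be a regular matroid.
\begin{enumerate}[(a)]
\item If $M$ is $3$-connected and not basic, then some $Z$ has $\lambda(Z)=2$ and $|Z|,|E\sm Z|\ge6$.
\item Suppose that $M$ is connected, $\lambda(Z)=1$ and $|Z|,|E\sm Z|\ge2$, or that $M$ is $3$-connected, $\lambda(Z)=2$ and $|Z|,|E\sm Z|\ge4$. Then $M_Z$ is isomorphic to a minor of $M$, and hence is regular.
\end{enumerate}
\end{thm}

Scaling a column can destroy unimodularity without changing the matroid. This cannot happen among transitive matrices.

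\begin{prop}\label{p:matroidal}
A transitive matrix $A$ is unimodular if and only if $M(A)$ is regular. Moreover, every isomorphism between the matroids of two unimodular matrices comes from an equivalence.
\end{prop}

\begin{proof}
The matroid of a unimodular matrix is regular. Now let $A$ be any integer matrix whose matroid has a totally unimodular representation $B$. Then $\ker A=D\ker B$ for an invertible diagonal matrix $D$. If $e,f$ lie in the support of a circuit $u$ of $A$, then $|u_e/u_f|=|D_e/D_f|$. Any two elements of a component lie in a common circuit. So $A$ is unimodular if and only if $|D_e|$ is constant on each component, in which case we may take every $D_e=\pm1$. This proves the second assertion.

The formula for $|u_e/u_f|$ also shows that self-equivalences of $A$ preserve the set of $e$ for which $|D_e|$ is maximal within its component. If $A$ is transitive, this set is all of $E$.
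\end{proof}

\section{Unimodularity-preserving operations}

This section describes the operations that appear in the classification. Write $\cone_qM$ for the direct sum of $q$ copies of $M$, and $G_qM$ for the matroid in which each element of $M$ is repeated $q$ times. In the language of \cite{BO}, these add a cone vertex and a ghost vertex with $q$ levels, while $(G_2M^*)^*$ adds a binary Lawrence vertex.

Suppose $M$ is represented by vectors $a_e$, over $\FF_2$ or in characteristic zero. For each $e$, adjoin four new dimensions, spanned by vectors $x_{e,i},y_{e,i}$ ($i\in\ZZ_3$) with $\sum_ix_{e,i}=\sum_iy_{e,i}=0$. Let $RM$ be the matroid obtained by replacing each $a_e$ with the nine vectors
\[
a_e+x_{e,i}+y_{e,j}\qquad(i,j\in\ZZ_3).
\]
If $a_e\ne0$, these vectors and $a_e$ represent $R_{10}$. Thus $RM$ is the $2$-sum of $M$ with a copy of $R_{10}$ at every element. Here a loop becomes a direct summand $M^*(K_{3,3})$, and a coloop becomes a direct summand $M(K_{3,3})$.

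\begin{obs}\label{o:ops}
Each of $M^*$, $\cone_qM$, $G_qM$ and $RM$ is regular if and only if $M$ is, and is transitive whenever $M$ is. For $RM$, this holds because a $2$-sum is regular exactly when its parts are, and because $R_{10}$ is doubly transitive.
\end{obs}

Next, let $A$ be a matrix over any field whose columns are partitioned into triples $(a_0,a_1,a_2)$ with sum zero. For each triple $T$ and each $j\in[q]$, adjoin a new basis vector $z=z_{T,j}$ and form the \emph{star}
\[
(w_0,w_1,w_2)=(z,\ z-a_2,\ z+a_1),\qquad\text{so that}\quad w_{i+1}-w_{i-1}=a_i.
\]
Let $Y_qA$ be the matrix whose columns are the members of the stars. We call the map $w_i\mapsto a_i$ on column labels the \emph{projection}. Adding an old vector to $z_{T,j}$ is a row operation. So over $\FF_2$ we may write the columns symmetrically as $a_e+z_{T,j}$ with $e\in T$.

A \emph{triple configuration} is a binary matroid $M$ partitioned into triples with sum zero. Its automorphisms are required to preserve the partition. We define $Y_qM$ using the binary representation. Each star is the support of a row, so
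\[
\Theta_qM=(Y_qM)^*
\]
is again a triple configuration, with the stars as its triples. It is transitive whenever $M$ is.

The operation $Y_1$ is the classical $\Delta$--$Y$ exchange, and $Y_q$ is an iterated $3$-sum. The next statement is therefore essentially known, but it has a short direct proof.

\begin{prop}\label{p:star}
If $A$ is row equivalent to a totally unimodular matrix, then so is $Y_qA$. If $M$ is a regular triple configuration, then so is $\Theta_qM$. For $q\ge2$, the matroid $M(A)$ is a minor of $M(Y_qA)$, by a recipe that does not depend on the field or on the entries of $A$.
\end{prop}

\begin{proof}
Assume $A$ is totally unimodular of full row rank. Then $Y_qA$ has full row rank, and a nonzero maximal minor uses at least one column from each star. Subtract this column from the other chosen columns of the star, and expand along the new rows. Up to sign, what remains is a maximal minor of $A$. So all maximal minors of $Y_qA$ lie in $\{0,\pm1\}$. This proves the first assertion and shows that $Y_qA$ has the same matroid modulo $2$.

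The second assertion follows, because the columns of a totally unimodular representation of $M$ can be signed so that each triple has sum zero.

For the third, consider the stars over one triple. Contracting $w_0$ in the first star leaves $-a_2$ and $a_1$. Contracting $w_2$ and deleting $w_0$ in the second leaves $a_0$. Delete the other stars, and do the same for every triple.
\end{proof}

\begin{example}\label{e:hyper}
Let $\calh$ be a $3$-uniform hypergraph, with repeated hyperedges allowed. Assign to each flag $(u,\{u,v,w\})$ the binary vector $e_v+e_w$. This gives a graphic triple configuration $M(\calh)$, which is transitive if $\calh$ is flag-transitive. Replacing $z_T$ by $z_T+e_u+e_v+e_w$ shows that $Y_1M(\calh)$ is the cycle matroid of the bipartite incidence graph of $\calh$. In the same way, applying $Y_q$ to a single triangle gives $M(K_{3,q})$.
\end{example}

\section{The classification}

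We now show that these operations account for every unimodular transitive model. The terminology is adapted from \cite{BS}.

\begin{defn}
A \emph{nucleus} is one of the following:
\begin{enumerate}[(1)]
\item the cycle matroid of an edge-transitive graph;
\item the matroid $R_{10}$;
\item $\Theta_{q_k}\cdots\Theta_{q_1}M(\calh)$, where $k\ge0$, each $q_i\ge1$, and $\calh$ is a flag-transitive $3$-uniform hypergraph.
\end{enumerate}
A matroid is \emph{nuclear} if it arises from a nucleus by a sequence of the operations $M\mapsto M^*$, $\cone_q$, $G_q$ and $R$.
\end{defn}

The next lemma is the main step. It allows one fixed element so that it can also be applied to the parts of a $2$-sum.

\begin{lemma}\label{l:key}
Let $M$ be a $3$-connected regular matroid that is not basic. Let $\Gamma$ be a group of automorphisms with an orbit $E_0$ such that $|E\sm E_0|\le1$. Then $E_0=E$. After dualizing if necessary, $M$ has no triangles, and it has disjoint triads $T_1,T_2$ with $r(T_1\cup T_2)=4$ whose images under $\Gamma$ partition $E$.
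\end{lemma}

\begin{proof}
If $E_0=E$, then $M$ cannot have both a triangle and a triad, since it would then be a wheel. If $E\sm E_0=\{p\}$, we claim that $E_0$ contains neither. Let $P$ be the orthogonal projection onto the row space of a totally unimodular representation. By Proposition~\ref{p:matroidal}, each element of $\Gamma$ lifts to a signed permutation commuting with $P$. Hence $|P_{pe}|$ has a constant value $c$ for $e\in E_0$. The rows of $P$ are orthogonal to the signed circuits, so a triangle in $E_0$ would give $\pm c\pm c\pm c=0$. Then $c=0$ and $p$ is a loop or a coloop, a contradiction. Triads are excluded by duality.

By Theorem~\ref{t:seymour}(a), there is a set $Z\subseteq E_0$ with $\lambda(Z)=2$, $|Z|\ge4$ and $|E\sm Z|\ge6$. Choose one of minimum size, so that
\begin{equation}\label{eq:min}
Z'\subsetneq Z\ \text{ and }\ \lambda(Z')\le2\quad\Longrightarrow\quad|Z'|\le3.
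\end{equation}
If some $e\in Z$ lies in $L(Z)$, then $\lambda(Z\sm e)\le2$, and so $|Z|=4$.

Suppose $|Z|\le5$. Since $M$ is binary, simple and cosimple, both $r(Z)$ and $r^*(Z)$ are at least $3$. Their sum is $|Z|+2$, so by duality we may assume $r(Z)=3$. The regular matroid $M_Z$ does not contain the Fano plane, so some $e\in Z$ lies in $L(Z)$. Thus $|Z|=4$ and $r^*(Z)=3$. The complement of $Z\sm e$ has rank $r(E\sm Z)=r(E)-1$, so $Z\sm e$ is a triad. The same argument in $M^*$ gives a triangle in $Z$, contrary to the first paragraph. Therefore $|Z|\ge6$, and $M_Z$ is simple.

We claim that $Z$ is the disjoint union of two three-element sets with $\lambda=2$.

\emph{Case 1: some $gZ\ne Z$ meets $Z$.} Put $s=|Z\sm gZ|=|gZ\sm Z|$. If $s\ge2$, then $\lambda(gZ\sm Z)\ge2$, so \eqref{eq:sub} gives $\lambda(Z\sm gZ)\le2$. Thus $s\le3$ in any event, and at least three elements lie outside $Z\cup gZ$. Now \eqref{eq:sub} gives $\lambda(Z\cap gZ)\le2$, so $|Z\cap gZ|\le3$. As $|Z|\ge6$, the sets $Z\cap gZ$ and $Z\sm gZ$ are as claimed.

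\emph{Case 2: $Z$ is a block.} Let $N=M_Z$, and let $T$ be its triangle of new elements. Consider a partition $(A,B)$ of the elements of $N$, named so that $|B\cap T|\ge2$. Then $B$ spans $T$, so
\[
\lambda_M(A\sm T)=\lambda_N(A\sm T)\le\lambda_N(A).
\]
If $\lambda_N(A)\le1$, then $|A\sm T|\le1$. No element of $Z$ is a coloop of $N$, so $B$ spans $N$ and $\lambda_N(A)=r(A)=|A|$. This shows that $N$ is $3$-connected. By \eqref{eq:min}, we cannot have $\lambda_N(A)=2$ with $|A|,|B|\ge6$. So $N$ is basic. Since it has a triangle, it is $M(H)$ or $M^*(H)$ for a simple $3$-connected graph $H$.

If $N=M(H)$, let $U$ be the vertex set of the triangle $T$. If $N=M^*(H)$, then $T$ is a minimal edge cut. Should both sides of this cut contain edges, the two edge sets partition $Z$ and have $\lambda\le2$, and the claim follows from \eqref{eq:min}. Otherwise $T$ is the set of edges at one vertex, and we let $U$ consist of its three neighbors.

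The stabilizer of $Z$ acts on $H$, preserves $U$, and is transitive on $Z$. So all edges of $Z$ have the same number of ends in $U$. This number is not $0$, as $H$ is connected, and not $2$, as $|Z|>3$. Hence every vertex not incident with $T$ has neighborhood exactly $U$. The edges at two such vertices form a six-element set with $\lambda\le2$, which equals $Z$ by \eqref{eq:min}. This proves the claim.

Each half of $Z$ is a triangle or a triad. By the first paragraph $E_0=E$, and we may assume that $M$ has no triangles, so that the halves $T_1,T_2$ are triads. Two disjoint triangles of a simple binary matroid have total rank $4$. Hence $r^*(Z)=4$, so $r(Z)=4$ and $Z$ contains no other triad. If $gZ\ne Z$ meets $Z$, then $Z\cap gZ$ is a triad by Case~1, so it is a half of both $Z$ and $gZ$. The images of $T_1,T_2$ therefore partition $E$.
\end{proof}

Call a triple configuration \emph{reduced} if its triples span distinct $2$-dimensional spaces and its simplification is $3$-connected.

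\begin{prop}\label{p:three}
Let $M$ be a $3$-connected regular matroid that is not basic, with a transitive group $\Gamma$ of automorphisms. Then $M$ or $M^*$ equals $Y_qM'$, where $q\ge2$ and $M'$ is a reduced regular triple configuration. The group $\Gamma$ acts on $M'$, and the projection is equivariant. Moreover, $Y_qM'$ has no triangles, and its only triads are the stars.
\end{prop}

\begin{proof}
Dualize as in Lemma~\ref{l:key}, and consider the resulting partition into triads. The complement of a triad $T=\{a,b,c\}$ spans a hyperplane that avoids $T$, so $L(T)=\{0,a+b,a+c,b+c\}$. Group the triads of the partition into classes according to $L(T)$. The classes have a common size $q$ by transitivity. The space $\spn{T_1}\cap\spn{T_2}$ has dimension $2$, so it equals both $L(T_1)$ and $L(T_2)$. Thus $q\ge2$.

Let $M'$ have one triple for each class, namely the nonzero vectors of $L(T)$. Put $z_T=a+b+c$. The hyperplane $\spn{E\sm T}$ contains the vectors of $M'$ and every $z_{T'}$ with $T'\ne T$, but it does not contain $z_T$. So the $z_T$ are independent modulo the span of $M'$. Since $a=(b+c)+z_T$, we obtain $M=Y_qM'$, with equivariant projection $a\mapsto b+c$. By Proposition~\ref{p:star}, $M'$ is a minor of $M$ and so is regular.

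To see that $M'$ is reduced, let $(A,B)$ partition its simplification, with $\lambda(A)\le1$. Each triple is spanned by $A$ or by $B$. Assigning the classes accordingly gives a partition $(E_A,E_B)$ of $E$ with $\spn{E_A}\cap\spn{E_B}\subseteq\spn A\cap\spn B$. As $M$ is $3$-connected, one part is empty, say $E_B$. Then $A$ spans $M'$, so $\lambda(A)=r(B)=|B|$, as required.

Finally, let $W$ be the union of a class, so that $M|W\cong M(K_{3,q})$. A triad that meets $W$ does so in an edge cut of $K_{3,q}$, which has at least two elements. It therefore meets only one class. As $M$ is not graphic, $W\ne E$ and $\lambda(W)\ge2$. The cocycles of $M$ inside $W$ form a space of dimension $|W|-r^*(W)=r(W)-\lambda(W)\le q$, so they are all unions of stars.
\end{proof}

\begin{prop}\label{p:two}
Let $M$ be a connected, simple and cosimple regular matroid that is not $3$-connected, with a transitive group $\Gamma$ of automorphisms. Then there is a block $Z$ with $\lambda(Z)=1$ and $M_Z\cong R_{10}$. Moreover, $M=RM'$ for a transitive regular matroid $M'$.
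\end{prop}

\begin{proof}
Choose $Z$ of minimum size with $\lambda(Z)=1$ and $|Z|,|E\sm Z|\ge2$. There are no parallel or series pairs, so $3\le|Z|\le|E|/2$. Suppose $gZ\ne Z$ meets $Z$. Then $Z\cup gZ\ne E$, and \eqref{eq:sub} gives $\lambda(Z\cap gZ)=\lambda(Z\sm gZ)=1$. By minimality both sets are singletons, a contradiction. So $Z$ is a block.

Let $p_Z$ be the new element of the regular matroid $M_Z$. By minimality $M_Z$ is $3$-connected. The stabilizer of $Z$ fixes $p_Z$ and is transitive on $Z$, so $M_Z$ is basic by Lemma~\ref{l:key}. Suppose it were $M(H)$ or $M^*(H)$, with $H$ simple and $3$-connected. Some edge of $Z$ meets the edge $p_Z$, so all of them do. Every vertex not on $p_Z$ then has degree at most $2$, which is impossible. Hence $M_Z\cong R_{10}$.

Let $M'$ be the matroid of the vectors $p_{Z'}$, as $Z'$ ranges over the images of $Z$. In any relation $\sum v_{Z'}=0$ with $v_{Z'}\in\spn{Z'}$, each $v_{Z'}$ lies in $L(Z')=\{0,p_{Z'}\}$. This says that $M=RM'$. The group $\Gamma$ is transitive on $M'$, which is regular by Observation~\ref{o:ops}.
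\end{proof}

We also need a well-known property of edge-transitive graphs.

\begin{lemma}\label{l:cuts}
In a simple $3$-connected edge-transitive graph, every cut with three edges is the set of edges at a vertex.
\end{lemma}

\begin{proof}
Let $\delta(U)$ count the edges leaving a vertex set $U$. Suppose $\delta(U)=3$, where $U$ contains at least two and at most half of the vertices. If some image $gU\ne U$ met $U$, the analogue of \eqref{eq:sub} for $\delta$ would give $\delta(U\cap gU)=\delta(U\sm gU)=3$, which makes $\delta(U)$ even. So $U$ is a block. Since all degrees are at least $3$, some edge has both ends in $U$. Every edge therefore lies inside an image of $U$, which fails for the edges leaving $U$.
\end{proof}

\begin{thm}\label{t:main}
For a transitive matrix $A$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is unimodular;
\item $M(A)$ has no $U_{2,4}$ minor;
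\item $M(A)$ is nuclear.
\end{enumerate}
The nuclear matroids are exactly the transitive regular matroids. Each of them is the matroid of a unimodular transitive matrix, which is unique up to equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{p:matroidal} and Tutte's theorems, it suffices to show that a matroid is nuclear if and only if it is transitive and regular. One direction follows from Observation~\ref{o:ops} and Proposition~\ref{p:star}.

For the other, we first show by induction that every transitive reduced regular triple configuration $N$ has the form $\Theta_{q_k}\cdots\Theta_{q_1}M(\calh)$. Its simplification $\bar N$ is transitive and $3$-connected. It has a triangle, so it is not $R_{10}$.

Suppose $\bar N=M(H)$, where $H$ is $K_3$ or is simple and $3$-connected. The triples are triangles of $H$. Their vertex sets form a flag-transitive hypergraph $\calh$ with $N=M(\calh)$.

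Suppose $\bar N=M^*(H)$, where $H$ is simple and $3$-connected. By Lemma~\ref{l:cuts}, the triples are the edge sets at the vertices of an invariant set $U$. Subdividing each edge with both ends in $U$ gives a graph $H'$ with $N=M^*(H')$. Every edge of $H'$ has exactly one end in $U$. So $H'$ is the incidence graph of a flag-transitive hypergraph $\calh$ with hyperedge set $U$, and $N=\Theta_1M(\calh)$ by Example~\ref{e:hyper}.

Suppose $\bar N$ is not basic. Since it has a triangle, Proposition~\ref{p:three} gives $\bar N=\Theta_qN'$ and shows that its triangles are the stars, which are pairwise disjoint. Distinct triples of $N$ give distinct triangles of $\bar N$, so $N=\bar N$ with the stars as its triples. The induction hypothesis now applies to the smaller configuration $N'$.

Now let $M$ be any transitive regular matroid, and induct on $|E|$. The case $|E|=1$ is clear. If $M$ is disconnected, it is $\cone_q$ of a component. If $M$ or $M^*$ has a parallel pair, that matroid is $G_q$ of its simplification. In each case the smaller matroid is transitive. If neither case occurs and $M$ is not $3$-connected, apply Proposition~\ref{p:two}. If $M$ is $3$-connected, then $M$ or $M^*$ is a nucleus. This follows from Whitney's theorem when $M$ is basic, and otherwise from Proposition~\ref{p:three} and the preceding paragraphs.
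\end{proof}

\section{Models on a finite abelian group}

Let $\Gamma$ be a finite abelian group and $X$ its character group, both written additively. For $S\subseteq X$, let $A_S=(\chi(g))_{\chi\in S,\,g\in\Gamma}$, and put $M(S)=M(A_S)$. An integer matrix whose columns are indexed by $\Gamma$ and whose kernel is translation invariant is row equivalent to a unique $A_S$. By Proposition~\ref{p:matroidal}, it is unimodular exactly when $M(S)$ is regular. In this section we find all $S$ for which $M(S)$ is regular, whether or not they come from an integer matrix.

The group $\Gamma$ acts on $M(S)$ by translation, and the blocks containing $0$ are its subgroups. We write $K^\perp$ for the annihilator of a subgroup $K$. If $S$ lies in a subgroup $N\le X$, we write $M_N(S)$ for the corresponding matroid on $\Gamma/N^\perp$.

\begin{obs}\label{o:fourier}
The orthogonality relations give the following.
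\begin{enumerate}[(a)]
\item $M(S+x)=M(S)$ and $M(X\sm S)=M(S)^*$.
\item If $K\le\Gamma$ and $\pi\colon X\to X/K^\perp$ is restriction to $K$, then $M(S)|K=M(\pi S)$. So $r(K)$ counts the cosets of $K^\perp$ that meet $S$, and $|K|-r^*(K)$ counts those contained in $S$. Hence $\lambda(K)$ counts those that are \emph{split}, meaning that they meet both $S$ and $X\sm S$.
\item Let $N\le X$. If $S\subseteq N$, then $M(S)=G_{[X:N]}M_N(S)$. If $S+N=S$, then $M(S)=\cone_{|N|}M(S/N)$.
\end{enumerate}
\end{obs}

\begin{defn}\label{d:sets}
The \emph{chain set} of nested sets $B_1\supseteq\dots\supseteq B_k$ is $B_1\sm(B_2\sm(\cdots\sm B_k))$. The \emph{nuclear} subsets of $X$ are generated by the following rules, in which a coset may be a coset of any subgroup.
\begin{enumerate}[(1)]
\item The empty set is nuclear, and so is the union of two intersecting cosets.
\item If $C$ is the chain set of cosets $B_1\supseteq\dots\supseteq B_k$, and if $B_1+t\ne B_1$ and $B_k+3t=B_k$, then $C+\{\pm t\}$ is nuclear.
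\item If a nuclear set $S$ lies in a coset $B$, then $B\sm S$ is nuclear.
\item If a nuclear set $S$ lies in a coset $B$ of $N$, and $t,u$ generate a copy of $\ZZ_3^2$ in $X/N$, then $S\cup(B+\{\pm t,\pm u\})$ is nuclear.
\end{enumerate}
\end{defn}

The sets in (2) give tensor products of a triangle with a series-parallel matroid, whose regularity is known from \cite{BO} and \cite[Proposition~3.8]{FMW}. We begin by expressing $R$ and $Y_q$ in terms of characters.

\begin{lemma}\label{l:dict}
\begin{enumerate}[(a)]
\item If $X/N\cong\ZZ_3^2$ is generated by $t,u$ and $S\subseteq N$, then $M(S\cup(N+\{\pm t,\pm u\}))=RM_N(S)$.
\item Let $K,Q\le\Gamma$ with $|K|=3$ and $K\cap Q=0$, and let $S\subseteq Q^\perp\sm K^\perp$. Let $A$ be the matrix of $S$ on $\Gamma/Q$, with the cosets of $K$ as triples. Then $A_{K^\perp\cup S}$ is row equivalent to $Y_{|Q|}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
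(a) Let $\omega=e^{2\pi\sqrt{-1}/3}$. Parametrize each coset of $N^\perp$ by $(i,j)\in\ZZ_3^2$, so that $t$ and $u$ are proportional to $\omega^i$ and $\omega^j$ on it. The added characters span, independently on each coset, the functions $f(i)+f'(j)$ with $\sum f=\sum f'=0$. These are the new rows in the definition of $R$.

(b) The characters in $K^\perp$ span the functions constant on cosets of $K$. After row operations, the columns are therefore $w_g=a_g+z_{g+K}$, where $a_g=(\chi(g))_{\chi\in S}$ depends only on $g+Q$. Write $K=\{0,\pm k\}$. Every $\chi\in S$ has $\chi(k)\ne1$. Hence $a_{g-k}+a_g+a_{g+k}=0$ and $w_{g+k}-w_{g-k}=Ja_g$, where $J$ is the invertible diagonal matrix with entries $\chi(k)-\chi(-k)$. So the matrix is row equivalent to $Y_{|Q|}(JA)$, and thus to $Y_{|Q|}A$.
\end{proof}

If $X=N_1\oplus N_2$, the union of a coset of $N_1$ and a coset of $N_2$ is called a \emph{cross}, and the two cosets are its \emph{arms}. After translation, a cross spans the sums of a function of one coordinate and a function of the other. Its matroid is therefore $M(K_{|N_1|,|N_2|})$.

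\begin{lemma}\label{l:cross}
Suppose $\Gamma=K_1\oplus K_2$, both $K_i$ are cocircuits of $M(S)$, and $|S|=|K_1|+|K_2|-1$. Then $S$ is a cross, and its arms are the only cosets of $K_1^\perp$ and $K_2^\perp$ that it contains. These hypotheses hold whenever $M(S)=M(H)$ for a simple $3$-connected graph $H$, with $K_1,K_2$ the edge sets at the two ends of the edge $0$.
\end{lemma}

\begin{proof}
By Observation~\ref{o:fourier}(b), $S$ contains exactly one coset of each $K_i^\perp$. The union of these two cosets already has $|S|$ elements.

For the last assertion, $\Gamma$ acts faithfully on $H$ and regularly on its edges. A transitive abelian permutation group is regular, and $H$ has more edges than vertices. So there are two vertex orbits, and every edge joins them. Hence $K_1$ and $K_2$ are the stabilizers of the ends of $0$. They meet trivially because $H$ is simple, and they generate $\Gamma$ because $H$ is connected. Thus $H=K_{|K_1|,|K_2|}$, and the hypotheses follow.
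\end{proof}

\begin{lemma}\label{l:triangle}
Suppose $M(S)$ is regular and $3$-connected, and the subgroup $K\le\Gamma$ is a triangle. Then a translate of $S$ equals $C+\{\pm t\}$, where $t\notin K^\perp$ has order $3$ and $C$ is a chain set of subgroups of $K^\perp$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. If $\Gamma=K$, take $C=\{0\}$. Otherwise put $D=X\sm S$.

Suppose $M(S)$ is basic. Neither $R_{10}$ nor a bipartite graph has a triangle, so Lemma~\ref{l:cross} shows that $M(S)$ is cographic and $D$ is a cross. By Lemma~\ref{l:cuts} we may take $K_1=K$. Then $K_2^\perp=\spn t$ has order $3$, and a translate of $S$ is $(K^\perp\sm\{0\})+\{\pm t\}$.

Suppose $M(S)$ is not basic. By Proposition~\ref{p:three}, $M(D)=Y_qM'$ and $K$ is a star. The fiber of the projection through $0$ is a subgroup $Q$ of order $q\ge2$. The restriction of $M(D)$ to $K\oplus Q$ is $M(K_{3,q})$, in which $K$ and $Q$ are cocircuits. Lemma~\ref{l:cross}, applied to this restriction, shows that $D$ lies in the union of a coset of $K^\perp$ and a coset of $Q^\perp$. These cosets meet, so after translating we have $D\subseteq K^\perp\cup Q^\perp$. As $K$ is a triad of $M(D)$, the set $D$ contains a coset of $K^\perp$. Since $K^\perp\not\subseteq Q^\perp$, this coset is $K^\perp$ itself. Hence
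\[
D=K^\perp\cup S'\quad\text{with}\quad S'\subseteq Q^\perp\sm K^\perp.
\]

Lemma~\ref{l:dict}(b) gives a second description of $M(D)$ with the same stars and the same projection. By the last part of Proposition~\ref{p:star}, $M'=M_{Q^\perp}(S')$. If two elements of $M'$ were parallel, translating by $K$ would show that their triples have the same span. Since $M'$ is reduced, it is therefore simple and $3$-connected, and it has $K$ as a triangle.

By induction, translating by an element of $Q^\perp$ makes $S'=C'+\{\pm t\}$, where $C'$ is a chain set of subgroups of $K^\perp\cap Q^\perp$. The coset of $K^\perp$ inside $D$ avoids $S'$, so it is still $K^\perp$. Hence $S=(K^\perp\sm C')+\{\pm t\}$.
\end{proof}

\begin{thm}\label{t:abelian}
The matroid $M(S)$ is regular if and only if $S$ is nuclear.
\end{thm}

\begin{proof}
We use Observation~\ref{o:fourier} throughout. Rules (3) and (4) preserve regularity, the latter by Lemma~\ref{l:dict}(a). A union of two intersecting cosets reduces to a cross by translating and passing to a subgroup and a quotient.

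In the same way, a set $S$ as in (2) reduces to the case where $B_k=0$ and $X=B_1\oplus\spn t$. Let $C'$ be the chain set of $B_2,\dots,B_k$, which is empty if $k=1$, and put $S'=C'+\{\pm t\}$. By induction on $k$, $M(S')$ is regular. As $S'$ is a Boolean combination of subgroups, its span is defined over $\QQ$. Proposition~\ref{p:matroidal} then shows that $A_{S'}$ is row equivalent to a totally unimodular matrix. Now $X\sm S=B_1\cup S'$ has a regular matroid by Proposition~\ref{p:star} and Lemma~\ref{l:dict}(b) with $Q=0$. So nuclear sets give regular matroids.

Conversely, let $M(S)$ be regular, and induct on $|X|$. The case $|X|=1$ is trivial. Nuclear sets are closed under translations, complements, inclusions of groups and preimages under surjections. In particular, we may replace $S$ by $X\sm S$.

If $M(S)$ is disconnected, the component of $0$ is a proper subgroup $K$ with $\lambda(K)=0$, so $S+K^\perp=S$. If $M(S)$ has a parallel pair, the parallel class of $0$ is a nonzero subgroup $K$ with $r(K)=1$, so $S$ lies in one coset of $K^\perp$. Induction applies in both cases, and series pairs are handled by complementation.

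Suppose none of these cases occurs and $M(S)$ is not $3$-connected. Proposition~\ref{p:two} gives a subgroup $K$ to which both $M(S)$ and $M(S)^*$ restrict as $M(K_{3,3})$. By Lemma~\ref{l:cross}, $X/K^\perp\cong\ZZ_3^2$, and the images of $S$ and $X\sm S$ there are crosses. They cover all nine points, so they share exactly one point, a coset $B$. A cross in $\ZZ_3^2$ meets every affine line, so both arms of the image of $S$ pass through $B$. Thus
\[
S=(S\cap B)\cup(B+\{\pm t,\pm u\})
\]
for some generators $t,u$ of $X/K^\perp$. By Lemma~\ref{l:dict}(a) and induction, $S\cap B$ is nuclear, and hence so is $S$.

Finally, suppose $M(S)$ is simple, cosimple and $3$-connected. It is not $R_{10}$, because $S_6$ has no element of order $10$. If it is graphic or cographic, then $S$ or $X\sm S$ is a cross. Otherwise, by Proposition~\ref{p:three} and after complementing if necessary, the triangles of $M(S)$ partition $\Gamma$. The one through $0$ is a subgroup, and Lemma~\ref{l:triangle} shows that $S$ has the form (2).
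\end{proof}

\section{Unimodular models for contingency tables}

We return to the matrices $\cala_{\calf,\bfd}$ of Example~\ref{e:tables}. Call $v\in[n]$ \emph{binary} if $d_v=2$ and \emph{ternary} if $d_v=3$. Identify subsets of $[n]$ with their indicator vectors $\xi\in\FF_2^n$. A \emph{flat} is a nonempty family defined by affine equations over $\FF_2$ in the binary coordinates, together with equations of the form $\xi_v=0$. A family $\calb$ \emph{avoids} $v$ if none of its members contains $v$. In that case we put $\calb*v=\{F\cup\{v\}:F\in\calb\}$.

\begin{thm}\label{t:tables}
Let $\calf$ be any family of subsets of $[n]$, and let $\bfd\in\ZZ_{\ge2}^n$. Then $\cala_{\calf,\bfd}$ is unimodular if and only if $\calf$ can be obtained from one of
\begin{enumerate}[(1)]
\item the empty family or a union of two intersecting flats,
\item $\calc*v$, where $v$ is ternary and $\calc$ is a chain set of flats avoiding $v$,
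\end{enumerate}
by a sequence of the following operations, in which $\calb$ is a flat containing the current family $\calf$:
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item $\calf\mapsto\calb\sm\calf$;
\item $\calf\mapsto\calf\cup(\calb*u)\cup(\calb*v)$, where $u\ne v$ are ternary and avoided by $\calb$.
\end{enumerate}
\end{thm}

We give two illustrations before the proof.

\begin{example}
If no variable is ternary, the nonempty unimodular families are exactly those of the form $\calb_1\sm(\calb_2\sm(\cdots\sm(\calb\cup\calb')))$. Here $\calb_1\supseteq\calb_2\supseteq\cdots$ is a possibly empty chain of flats containing two intersecting flats $\calb,\calb'$.

For $\bfd=(3,3,q)$, operation (4) with $\calb=\{\emptyset,3\}$ turns $\{\emptyset\}$ into $\{\emptyset,1,2,13,23\}$. This is a conditional independence model with one main effect removed. It is unimodular for every $q$, and its matroid $RU_{1,q}$ has an $R_{10}$ minor.
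\end{example}

\begin{proof}[Proof of Theorem~\ref{t:tables}]
Take $\Gamma=X=\prod_v\ZZ_{d_v}$. The characters with support $F$ span the complexification of $W_F$. We therefore identify $\calf$ with the set $S$ of characters whose support lies in $\calf$. Call sets of this form \emph{saturated}: membership depends on a non-binary coordinate only through whether it vanishes. Call a subgroup \emph{standard} if it is the product of a subspace of the binary part with some of the non-binary factors. The flats are then the translates of standard subgroups by elements of the binary part. So (1)--(4) are instances of the rules in Definition~\ref{d:sets}, and sufficiency follows from Theorem~\ref{t:abelian}.

For necessity, we repeat the induction in Theorem~\ref{t:abelian} and check that every coset it uses is a flat. The group $\Pi=\prod_vS_{d_v}$ contains $\Gamma$ and acts on $M(S)$. We need two remarks.

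First, a $\Pi$-block $K$ containing $0$ is a standard subgroup, and hence so is $K^\perp$. Indeed, suppose $g\in K$ has $g_v\ne0$ with $d_v\ge3$. The stabilizer of $0$ preserves $K$ and can change $g_v$ alone to either $1$ or $2$. So $K$ contains the whole factor $\ZZ_{d_v}$.

Second, let $N\le X$ be standard. Both $N$ and $X/N$ are products of the same kind as $X$, and the notions above do not depend on the choice of basis in the binary part. The cosets of $N$ that meet $S$ form a saturated subset of $X/N$. So do those contained in $S$, and those split by $S$. A saturated singleton has all its non-binary coordinates zero. Hence if exactly one coset has one of these three properties, that coset is a flat.

Components, parallel classes and series classes are $\Pi$-blocks, so the first reductions respect saturated sets and flats. We apply Proposition~\ref{p:two} with the group $\Pi$. The resulting subgroup $K\cong\ZZ_3^2$ consists of two ternary factors $u,v$, and the split coset is a flat $\calb$. The four cosets contained in $S$ make up either $(\calb*u)\cup(\calb*v)$ or $(\calb*u)*v$. The first case is operation (4), and complementation turns the second into the first.

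Next, suppose $M(S)$ or its dual is $M(K_{p,q})$ with $p,q\ge3$. If $\Pi$ preserves the two sides, the subgroups $K_i$ of Lemma~\ref{l:cross} are $\Pi$-blocks, and both arms of the cross are flats. Otherwise $p=q$, and a transposition of two levels of some variable $v$ exchanges the sides. It is not in $\Gamma$, so $d_v\ge3$. It fixes $(1-2/d_v)p^2$ edges, whereas an automorphism exchanging the sides fixes at most $p$. This forces $\bfd=(3,3)$. Then $\calf$ or its complement is $\{\emptyset,\{1\},\{2\}\}$ or $\{\{1\},\{2\}\}$, and both arise from (4) with $\calb=\{\emptyset\}$.

In the remaining case $M(S)$ is not basic. Applying Proposition~\ref{p:three} with $\Pi$ shows that the subgroups $K$ and $Q$ in Lemma~\ref{l:triangle} are standard. So $K$ is a ternary factor $v$ throughout that induction. When the induction ends at $K_{3,q}$, the cosets of $K$ are the edge sets at the vertices of one side, so the sides are preserved. Thus $\spn t$ is standard, and it is the factor $v$ because $t\notin K^\perp$. All subgroups in the chain are standard, and all translations can be taken in the binary part. Hence $\calf$ or its complement has the form (2).
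\end{proof}

We close by deriving the constructive classification of \cite[Theorem~4.3]{BO}, in a slightly different form. Recall that a vertex of a complex is a cone vertex if it lies in every facet, a ghost vertex if it lies in none, and a Lawrence vertex if its complement is a facet. Call cone vertices, ghost vertices and binary Lawrence vertices \emph{removable}. Call a weighted complex \emph{elementary} if it is built by adding removable vertices to the complex $\{\emptyset\}$ on the empty ground set.

\begin{cor}[Bernstein and O'Neill]\label{c:hier}
A hierarchical model is unimodular if and only if its complex is obtained by adding removable vertices to one of the following: an elementary complex, an elementary complex with a ternary Lawrence vertex added, a disjoint union of two simplices, or the Alexander dual of such a union with all vertices binary.
\end{cor}

\begin{proof}
Adding a removable vertex does not affect regularity. The faces of an elementary complex form a chain set of flats, and so do its non-faces. Sufficiency therefore follows from Theorem~\ref{t:tables}.

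Conversely, let $\calc$ be a unimodular complex with $n\ge1$ and no removable vertex. A flat containing all faces contains $\emptyset$ and every singleton. A flat containing all non-faces contains $[n]$ and $[n]\sm v$ for each binary $v$. In both cases the flat is everything, so there are no parallel or series pairs.

Suppose $S+N=S$ for a standard $N\ne0$. A non-binary factor of $N$ gives a cone vertex. So does a binary coordinate that is nonzero on $N$, because it then takes both values equally often on $S$. Hence $M(S)$ is connected. The case of Proposition~\ref{p:two} cannot occur, since downward closure would put the whole split flat in $\calc$.

By the proof of Theorem~\ref{t:tables}, either the faces or the non-faces have the form (2), or form a cross of flats whose arms have at least three elements. Suppose the faces form such a cross. If a binary coordinate $v$ equals $1$ somewhere on an arm $B$, it does so at two points. By downward closure $B+e_v$ meets the cross twice, so $B+e_v=B$. Every coordinate is thus zero or unrestricted on each arm, and $\calc$ is a disjoint union of two simplices.

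If the non-faces form the cross, upward closure shows in the same way that every coordinate is identically $1$ or unrestricted on each arm. A non-binary coordinate would be unrestricted on both arms, which is impossible. So $\calc$ is the binary Alexander dual of a disjoint union of two simplices.

A family of the form (2) omits $\emptyset$, so it consists of the non-faces. Then $v$ is a ternary Lawrence vertex, and the non-faces of its link form a chain set of flats. By Observation~\ref{o:fourier}, the matroid of the link is series-parallel. Each of its minors with at least two elements is therefore disconnected or has a parallel or series pair. By the argument above, we can strip removable vertices from the link until none remain, so the link is elementary.
\end{proof}

\end{document}
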